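\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Sharp criteria for visibility of convex domains]{Sharp Euclidean criteria for Kobayashi visibility and the Denjoy--Wolff property of convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the bounded convex domains in $\C^2$ that are visible for the Kobayashi distance, and those that have the Denjoy--Wolff property. No boundary regularity is assumed. Visibility is equivalent to a uniform Dini condition on the areas of almost tangent complex slices. The Denjoy--Wolff property is equivalent to the same condition without uniformity. In $\C^N$ both conditions remain necessary, and we give a sufficient condition for visibility that contains the theorems of Nikolov--Sarkar and of Nikolov. We deduce that the Bracci--\"Okten conjecture on the equivalence of the two properties fails in every dimension $N\ge2$, even for $C^\infty$ boundaries.
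\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\C^N$, $N\ge2$, be a bounded convex domain with Kobayashi distance $k$. Following \cite{BNT}, $D$ is \emph{visible} if any two distinct boundary points have neighborhoods such that all geodesics from one neighborhood to the other meet a fixed compact subset of $D$. It has the \emph{Denjoy--Wolff property} if the iterates of every holomorphic self-map without fixed points converge to a single boundary point.

A nontrivial segment in $\partial D$ is \emph{complex tangential} if the complex line containing it misses $D$. The domain is \emph{$\C$-strictly convex} if it has no such segment.

A \emph{disc} will mean a round disc in a complex affine line. Let $\delta(z)=\dist(z,\partial D)$, and let $R(z)$ be the radius of the largest disc in $D$ centered at $z$. A point $q\in\partial D$ is a \emph{Goldilocks point} if it has a neighborhood $V$ such that
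\[
\int_0^1M_V(r)\frac{dr}r<\infty,\qquad M_V(r)=\sup\{R(z):z\in D\cap V,\ \delta(z)\le r\}.
\]
For convex domains this is the notion of \cite{BZ,BZ2}.

\subsection*{Known results}
Nikolov and Sarkar \cite{NS} proved that bounded strictly convex domains are visible. They conjectured the same for $\C$-strictly convex and $\C$-strictly convexifiable domains. Nikolov \cite{N} has since proved this conjecture. Earlier versions required boundary regularity \cite{Z,BNT}.

$\C$-strict convexity is not necessary. Visibility holds if all boundary points are Goldilocks points, or all except a totally disconnected set (Bharali--Zimmer \cite{BZ,BZ2}; see also \cite{CMS}). For sufficiently smooth convex domains, \"Okten \cite{O} showed that non-visible geodesics accumulate in a complex face. In $\C^2$ this forces a complex tangential segment of non-Goldilocks points. Non-visible domains with sufficiently flat segments appear in \cite{BNT,O}. The lack of a sharp Euclidean characterization is pointed out in \cite[Section~3]{BO2}.

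Visibility implies the Denjoy--Wolff property (Bharali--Maitra \cite{BM}; see \cite[Section~4]{BO2}). Bracci and \"Okten \cite{BO1} showed that this property fails for some smooth convex domains without boundary discs, and for all $C^{1+\eps}$ convex domains with boundary discs. They conjectured \cite{BO1,BO2} that it is equivalent to visibility for bounded convex domains.

\subsection*{New results}
Assume that $0\in D$. An \emph{$r$-cap} is a set $\{z\in\ov D:\dist(z,H)\le r\}$, where $H$ is a complex affine hyperplane that misses $D$. For $a,b\in\ov D$, let $W(a,b;r)$ be the supremum of the radii of the discs that lie, together with $a$ and $b$, in a single $r$-cap. It is $0$ if there are no such discs. Our sufficient condition is
\begin{equation}\tag{W}
\lim_{\eps\to0}\ \sup_{|a-b|\ge c}\ \int_0^\eps W(a,b;r)\frac{dr}r=0\quad\text{for every }c>0.
\end{equation}

Let $\LL$ be the set of complex affine lines that miss $D$. For $L\in\LL$ and $r\ge0$ put
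\[
Q_L(r)=L\cap(1+r)\ov D,\qquad A_L(r)=\operatorname{area}Q_L(r).
\]
Let $A_L^c(r)=A_L(r)$ if $\diam Q_L(r)\ge c$, and $A_L^c(r)=0$ otherwise. Consider the conditions
\begin{gather}
\lim_{\eps\to0}\ \sup_{L\in\LL}\ \int_0^\eps A^c_L(r)\frac{dr}r=0\quad\text{for every }c>0,\tag{U}\\
\int_0^1A_L(r)\frac{dr}r<\infty\quad\text{for every $L\in\LL$ meeting $\partial D$ in more than one point}.\tag{P}
\end{gather}
Condition (P) is equivalent to (U) with the limit taken for each $L$ separately.

\begin{theorem}\label{A}
For every bounded convex domain $D\subset\C^N$:
\begin{enumerate}
\item if {\rm(W)} holds, then $D$ is visible;
\item if $D$ is visible, then {\rm(U)} holds;
\item if $D$ has the Denjoy--Wolff property, then {\rm(P)} holds.
\end{enumerate}
\end{theorem}

If $D$ is $\C$-strictly convex, then by compactness the diameters of the $r$-caps tend to $0$ with $r$. The domains of \cite{NS,N} thus correspond to the case in which the integrals in (W) vanish for small $\eps$. Part (3) shows in particular that a boundary disc rules out the Denjoy--Wolff property, without the smoothness assumed in \cite{BO1}.

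Say that $D$ has \emph{narrow caps} if for each $c>0$ there are $C>0$ and $\sigma\in(0,1]$ such that every $r$-cap of diameter at least $c$ lies within distance $Cr^\sigma$ of a complex line. This is automatic in $\C^2$, where $H$ is itself a line.

\begin{theorem}\label{B}
Let $D$ be any bounded convex domain in $\C^2$ or, more generally, a bounded convex domain in $\C^N$ with narrow caps. Then:
\begin{enumerate}
\item $D$ is visible $\iff$ {\rm(U)} $\iff$ {\rm(W)};
\item $D$ has the Denjoy--Wolff property $\iff$ {\rm(P)}.
\end{enumerate}
\end{theorem}

The next corollary contains the local visibility theorems of \cite{NS,N}. For convex domains it also contains the Goldilocks criteria quoted above.

\begin{corollary}\label{C}
A bounded convex domain in $\C^N$ is visible if each of its complex tangential segments contains a Goldilocks point.

More generally, let $\Omega\subset\C^N$ be a bounded domain. Suppose that each $p\in\partial\Omega$ has a neighborhood $V$ and a biholomorphism $\Phi:V\to\Phi(V)$ such that $G=\Phi(\Omega\cap V)$ is convex and each complex tangential segment of $G$ lying in $\Phi(V)$ contains a Goldilocks point. Then $\Omega$ is visible.
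\end{corollary}

Theorem~\ref{A} goes beyond this corollary. Section~\ref{ex2} gives a domain that satisfies (W) and has a complex tangential segment with no Goldilocks point.

\begin{theorem}\label{D}
For each $N\ge2$ there is a bounded convex domain in $\C^N$ with $C^\infty$ boundary that has the Denjoy--Wolff property but is not visible. Every geodesic ray of this domain converges to a boundary point.
\end{theorem}

This disproves the Bracci--\"Okten conjecture. It also answers affirmatively their question \cite[Section~3]{BO2} whether all geodesic rays of a non-visible convex domain can land. For $N\ge3$ without narrow caps, we do not claim the converses of the implications in Theorem~\ref{A}.

\section{Preliminaries}

After a dilation, $B(0,\rho)\subset D\subset B(0,1)$ for some $\rho\in(0,1]$. The Minkowski functional $\mu$ of $D$ is convex and $\rho^{-1}$-Lipschitz, and $\delta\ge\rho(1-\mu)$ on $D$. Let $\kappa$ be the Kobayashi--Royden metric of $D$. Let $\HH$ be the upper half-plane, with $k_\HH(i,is)=\frac12|\log s|$. Diameters are Euclidean, and $C$ denotes constants that may change from line to line.

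We use the following standard facts; see \cite{A,JP}.

\begin{itemize}
\item[(F1)] The space $(D,k)$ is proper and geodesic. By Lempert's theorem, $k$ and $\kappa$ equal their Carath\'eodory counterparts. Hence $\log\tanh k(x,\cdot)$ is plurisubharmonic and $\kappa(z;\cdot)$ is a norm. For $x\in D\setminus\{0\}$ and $s=e^{-2k(0,x)}$, there are holomorphic maps $\varphi:\HH\to D$ and $\Pi:D\to\HH$ with $\Pi\circ\varphi=\mathrm{id}$, $\varphi(i)=0$ and $\varphi(is)=x$.

\item[(F2)] $k\big((1-\lambda)z+\lambda w,(1-\lambda)z'+\lambda w'\big)\le\max\{k(z,z'),k(w,w')\}$ for $0\le\lambda\le1$. In particular, Kobayashi balls are convex.

\item[(F3)] $|X|/(2R(z))\le\kappa(z;X)\le|X|/\delta(z)$. A curve $\gamma$ that is $1$-Lipschitz for $k$ is locally Lipschitz and has $\kappa(\gamma;\gamma')\le1$ almost everywhere, so $|\gamma'|\le2R(\gamma)$. The Kobayashi unit ball about $z$ contains the concentric half of every disc in $D$ centered at $z$.

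\item[(F4)] $e^{-2k(0,z)}\le1-\mu(z)\le e^{-\rho k(0,z)}$ for $z\in D$.
\end{itemize}
The first inequality in (F4) follows by mapping $D$ into a half-plane with a supporting functional at $z/\mu(z)$. The second follows by integrating (F3) along $[0,z]$.

For $x\in D$ and $t\in\R$, consider the Kobayashi ball
\[
K(x,t)=\{z\in D:k(x,z)\le k(x,0)-t\}.
\]
The choice of the point $z$ in the next proof is taken from \cite{NS}.

\begin{lemma}\label{crit}
$D$ is visible if and only if $\sup_x\diam K(x,t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Put $(x|y)=\frac12\big(k(x,0)+k(y,0)-k(x,y)\big)$. By \cite[Proposition~2.5]{BNT}, $D$ is visible if and only if $(x|y)$ stays bounded as $x$ and $y$ tend to distinct boundary points. Equivalently, $(x_j|y_j)\to\infty$ implies $|x_j-y_j|\to0$.

If $y\in K(x,t)$, then $k(0,y)\ge t$, and so $(x|y)\ge t$. This proves necessity.

Conversely, let $t=(x|y)$. On a geodesic from $x$ to $y$, take $z$ with $k(x,z)=k(x,0)-t$. Then $k(y,z)=k(y,0)-t$. Hence $|x-y|\le\diam K(x,t)+\diam K(y,t)$.
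\end{proof}

\section{The sufficient condition}

\begin{lemma}\label{cap}
There is $C=C(\rho)$ such that each $K(x,t)$ lies in a $Ce^{-\rho t}$-cap.
\end{lemma}

Together with Lemma~\ref{crit}, this recovers the $\C$-strictly convex case, which is due to Nikolov \cite{N}. What we need below is the exponential rate.

\begin{proof}
Assume that $K=K(x,t)$ is nonempty, and put $T=k(x,0)-t$. We claim that
\begin{equation}\label{claim}
\mu\ge1-Ce^{-\rho t}\quad\text{on the convex set }\widetilde K=K+i(K-K).
\end{equation}
Let $y=z+i(a-b)$ with $z,a,b\in K$. We may assume that $y\in D$. Put
\[
a'=\frac{z+a}2,\qquad b'=\frac{z+b}2,\qquad y'=\frac y2+\frac{a+b}4=\frac{a'+b'}2+i(a'-b').
\]
Let $g=(a'+b'+y')/3$. By convexity, $1-\mu(g)\ge(1-\mu(y))/6$.

If $a=b$, then $g\in K$. Otherwise the triangle $a'b'y'$ lies in $D$ and in a complex line, has a fixed shape, and has its base $[a',b']$ in $K$. The harmonic measure of the base at the centroid $g$ is therefore an absolute constant $\omega\in(0,1)$. The two-constants theorem, applied to $\log\tanh k(x,\cdot)\le0$, gives $\tanh k(x,g)\le(\tanh T)^\omega$. Hence
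\[
2e^{-2k(x,g)}\ge1-\tanh k(x,g)\ge\omega(1-\tanh T)\ge\omega e^{-2T}.
\]
In both cases $k(x,g)\le T+C$, so $k(0,g)\ge t-C$. Now (F4) gives \eqref{claim}.

Let $\theta=Ce^{-\rho t}$ be as in \eqref{claim}. If $\theta\ge1$ we are done, because $\ov D$ is a $2$-cap. Otherwise, separate $\widetilde K$ from $(1-\theta)D$. We obtain a complex linear functional $\ell$ with $\sup_D\Re\ell=1$ and $\Re\ell\ge1-\theta$ on $\widetilde K$. Thus
\[
1-\theta\le\Re\ell(z)<1,\qquad|\Im\ell(a-b)|\le\theta\qquad(z,a,b\in K).
\]
Since $\|\ell\|\ge1$, the set $K$ lies within $2\theta$ of the hyperplane $\{\ell=1+i\Im\ell(x)\}$, which misses $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(1)]
Suppose that $z\in K(x,m)$ and $|z-x|\ge2c$. Let $m'=k(x,0)-k(x,z)\ge m$, and let $\gamma:[m',k(x,0)]\to D$ be a unit speed geodesic from $z$ to $x$. Then $\gamma(t)\in K(x,t)$. Choose $T$ such that $a=\gamma(T)$ satisfies $|a-x|=c$.

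For $m'\le t\le T$, the set $K(x,t-1)$ contains $a$, $x$ and, by (F3), a disc of radius $R(\gamma(t))/2$. Lemma~\ref{cap} and (F3) give $|\gamma'(t)|\le4W(a,x;Ce^{-\rho t})$ almost everywhere. Therefore
\[
c\le|z-a|\le\frac4\rho\int_0^{Ce^{-\rho m}}W(a,x;r)\frac{dr}r.
\]
By (W), $m$ is bounded above in terms of $c$. Lemma~\ref{crit} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
We verify (W). If it fails, there are $\eps_j\to0$ and points $a_j,b_j$ with $|a_j-b_j|\ge c$ such that $\int_0^{\eps_j}W(a_j,b_j;r)\,dr/r$ is bounded away from $0$. In particular, $a_j$ and $b_j$ lie in a common $\eps_j$-cap. Along a subsequence, $[a_j,b_j]$ therefore converges to a complex tangential segment.

Let $q$ be a Goldilocks point of this segment, with neighborhood $V=B(q,4\lambda)$, $0<\lambda<1$. Choose $q_j\in[a_j,b_j]$ with $q_j\to q$. Suppose that an $r$-cap, $r\le\eps_j$, contains $a_j$, $b_j$ and a disc of center $z$ and radius $s$. By convexity it contains a disc of center $z'=(1-\lambda)q_j+\lambda z$ and radius $\lambda s$. For large $j$, the point $(1-r)z'$ lies in $D\cap V$ and satisfies $\delta\le2r$ and $R\ge\lambda s/2$. Hence $W(a_j,b_j;r)\le2\lambda^{-1}M_V(2r)$, a contradiction.

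For the local statement we follow \cite{NS}. Take a ball $B\Subset\Phi(V)$ centered at $\Phi(p)$. A complex tangential segment of $G\cap B$ has a subsegment in $B$. By convexity, this subsegment is complex tangential for $G$. It thus contains a Goldilocks point of $G$, which is also one of $G\cap B$. Hence $G\cap B$ and $\Omega\cap\Phi^{-1}(B)$ are complete hyperbolic and visible. A bounded domain whose intersection with some neighborhood of each boundary point has these two properties has them itself (\cite[Theorem~14.5.5]{JP} and \cite[Theorem~4.1]{NOT}).
\end{proof}

\section{The necessary conditions}

We perturb a complex geodesic so that it drifts along a long slice while remaining almost extremal.

\subsection*{Widths of slices}
Let $L\in\LL$, $0<c\le1$ and $0\le r_0\le\frac13$. Suppose that $[p-cv,p+cv]\subset Q_L(r_0)$, where $|v|=1$. For $r\ge r_0$ put
\[
d_\pm(r)=\max\{s\ge0:p\pm isv\in Q_L(r)\}.
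\]
These functions are concave and nondecreasing, because $Q_L(r)=L\cap\{\mu\le1+r\}$.

Let $r\le1$, so that $\diam Q_L(r)\le4$. If $p+wv\in Q_L(r)$, join $w$ to whichever of $\pm c$ lies on the other side of the imaginary axis. This shows that $-5d_-(r)/c\le\Im w\le5d_+(r)/c$. Hence
\begin{equation}\label{area}
A_L(r)\le\frac{20}c\big(d_+(r)+d_-(r)\big),\qquad r_0\le r\le1.
\end{equation}
Replacing $v$ by $-v$ interchanges $d_+$ and $d_-$. We write $d=d_+$.

\subsection*{The perturbation}
Fix a smooth function $\chi\ge0$ supported in $[1,2]$ with $\int\chi(t)\,dt/t=1$. Put
\[
J_\pm(\zeta)=\int\frac{\chi(t)\,dt}{\pm t-\zeta},\qquad\zeta\in\HH.
\]
These functions extend continuously to $\R$, where $\Im J_\pm(y)=\pi\chi(\pm y)$. For some $C_0$ we have $|J_\pm(\zeta)\mp1|\le C_0|\zeta|$ when $|\zeta|\le1$, and $|J_\pm(\zeta)|\le C_0/|\zeta|$ when $|\zeta|\ge1$.

For a bounded measurable function $g:(0,\infty)\to\R$ vanishing on $(1,\infty)$, define
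\[
f_g(\zeta)=\int_0^1|g(u)|\,J_{\operatorname{sgn}g(u)}(\zeta/u)\frac{du}u,\qquad G(t)=\int_t^\infty g(u)\frac{du}u.
\]
Then $f_g$ is holomorphic on $\HH$ and continuous on $\ov\HH\setminus\{0\}$, and
\begin{equation}\label{drift}
\big|f_g(\zeta)-G(|\zeta|)\big|\le C_0\int_0^1|g(u)|\min\Big\{\frac u{|\zeta|},\frac{|\zeta|}u\Big\}\frac{du}u\le2C_0\|g\|_\infty.
\end{equation}

Now let $r_0>0$ and $0<\lambda\le\frac12$. Put $\beta=\lambda/18$ and $\theta=\min\{1/30,\ c/(96C_0)\}$. Call $g$ \emph{admissible} if
\[
|g(u)|\le\theta\,d\big(\max\{2r_0,\beta u^2\}\big)\quad(0<u\le1),\qquad|G|\le c/12.
\]
Set
\[
d_0=d(2r_0),\qquad q=p+\frac{id_0}3v,\qquad x=\frac q{1+3r_0}.
\]
Since $1\le\mu(q)\le1+2r_0$, we have $x\in D$. By (F4), $s:=e^{-2k(0,x)}\le3r_0$. Take $\varphi$ and $\Pi$ for this $x$ as in (F1).

The map $\tau(\zeta)=2\zeta/(1-i\zeta)$ sends $\HH$ onto the disc $\{|w-i|<1\}$. We have $\tau(is')=is$ for $s'=s/(2-s)\in[s/2,s]$. Note that $x$, $\varphi$ and $s'$ do not depend on $g$.

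\begin{lemma}\label{disc}
If $g$ is admissible, then
\[
\psi_g(\zeta)=\lambda\varphi(\tau(\zeta))+\frac{1-\lambda}{1+3r_0}\Big(q+\big(f_g(\zeta)-f_g(is')\big)v\Big)
\]
maps $\HH$ into $D$, and $\psi_g(is')=x$. More precisely, $\mu\circ\psi_g\le1-\beta\widehat m$, where $\widehat m>0$ is the Poisson integral of $m(y)=\min\{y^2,1\}$.
\end{lemma}

\begin{proof}
The equality $\psi_g(is')=x$ is immediate. Write $f=f_g$ and $r(y)=\max\{2r_0,\beta m(y)\}$. Since $\|g\|_\infty\le4\theta$, estimate \eqref{drift} shows that $f$ is bounded and $|\Re f|\le c/6$. For real $y\ne0$, only values $u\le\min\{|y|,1\}$ contribute to $\Im f(y)$. Hence
\[
0\le\Im f(y)\le\pi\theta\,d(r(y))\le d(r(y))/9.
\]

By concavity of $d$,
\[
d(r(y))\le d_0\,\frac{r(y)-r_0}{r_0}\le d_0\Big(1+\frac{\beta m(y)}{r_0}\Big).
\]
Also $\widehat m(is')\le4s'/\pi\le4r_0$. Poisson's formula now gives $0\le\Im f(is')\le d_0/3$.

It follows that $w=id_0/3+f(y)-f(is')$ satisfies $|\Re w|\le c/3$ and $0\le\Im w\le\frac23d(r(y))$. So $w$ lies in the triangle with vertices $\pm c$ and $i\,d(r(y))$. Therefore
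\[
\mu(p+wv)\le1+r(y)\le1+2r_0+\beta m(y).
\]

Next, $\Im\tau(y)=2y^2/(1+y^2)\ge m(y)$ and $|\tau(y)+i|\le3$. By (F4),
\[
1-\mu(\varphi(\tau(y)))\ge e^{-2k_\HH(i,\tau(y))}\ge\frac{\Im\tau(y)}{|\tau(y)+i|^2}\ge\frac{m(y)}9.
\]
Combining the last two estimates, we obtain
\[
\mu(\psi_g(y))\le\lambda\big(1-m(y)/9\big)+(1-\lambda)\big(1+\beta m(y)\big)\le1-\beta m(y).
\]
The bounded map $\psi_g$ is the Poisson integral of its boundary values. Jensen's inequality for $\mu$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(2)]
Suppose that (U) fails. Then there are $c\in(0,1]$ and $\eta>0$ with the following property. For arbitrarily small $\eps$, some $L\in\LL$ and $r_0\in(0,\eps)$ satisfy
\[
\diam Q_L(r_0)\ge2c,\qquad\int_{r_0}^\eps A_L(r)\frac{dr}r>\eta.
\]
By \eqref{area}, we can choose $p$ and $v$ so that $\int_{r_0}^\eps d(r)\,dr/r\ge c\eta/40$.

Take $\lambda=\frac12$, so that $\beta=\frac1{36}$. Put $u_0=6\sqrt{r_0}$, $u_1=6\sqrt\eps<1$ and $u_2=\sqrt{u_1}$. Then
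\[
\int_{u_0}^{u_1}\theta\,d(\beta u^2)\frac{du}u\ge\eta_1:=\min\Big\{\frac{\theta c\eta}{80},\frac c{12}\Big\}.
\]
So there is an admissible $g\ge0$ supported in $[u_0,u_1]$ with $\int g\,du/u=\eta_1$. Since $s'/u_0\le\sqrt\eps$, estimate \eqref{drift} gives
\[
|f_g(is')-\eta_1|\le C_0\eta_1\sqrt\eps,\qquad|f_g(iu_2)|\le C_0\eta_1u_2.
\]

The zero function is also admissible. For small $\eps$, the points $\psi_g(iu_2)$ and $\psi_0(iu_2)$ are therefore at Euclidean distance at least $\eta_1/8$. By Lemma~\ref{disc}, the Kobayashi distance from each of them to $x$ is at most
\[
\tfrac12\log(u_2/s')\le k(0,x)-t,\qquad t=-\tfrac12\log(2u_2).
\]
Thus $\diam K(x,t)\ge\eta_1/8$, while $t\to\infty$ as $\eps\to0$. By Lemma~\ref{crit}, $D$ is not visible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(3)]
As in \cite{BO1}, we construct a self-map that factors through a half-plane. If (P) fails, then by \eqref{area} we can choose $L,p,v,c$ with
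\[
[p-cv,p+cv]\subset Q_L(0),\qquad\int_0^1d(r)\frac{dr}r=\infty.
\]
Take $\lambda=c/100$. Since $\int_0^1d(\beta u^2)\,du/u=\infty$, we can choose inductively a sequence $t_j\downarrow0$ and a function $g$ such that:
\begin{itemize}
\item $|g(u)|\le\theta\,d(\beta u^2)$ and $0\le G\le c/12$;
\item on $[t_j/j,\,jt_j]$, the function $G$ equals $0$ for odd $j$ and $c/12$ for even $j$.
\end{itemize}
This $g$ is admissible for every $r_0\in(0,\frac13]$.

Let $r_0\to0$ along a sequence for which $\psi_g$, $\varphi$ and $\Pi$ converge locally uniformly. By Lemma~\ref{disc}, the limit of $\psi_g$ is a map $\psi:\HH\to D$. It has the form
\begin{equation}\label{limit}
\psi=\mathrm{const}+\lambda\varphi_*+(1-\lambda)f_gv,\qquad|\varphi_*|\le1.
\end{equation}
The limit $\Pi_*$ of $\Pi$ maps $D$ into $\HH$, because $\Pi(0)=i$.

Before passing to the limit, $\Pi\circ\psi_g$ sends $is'$ to $is$. The Schwarz--Pick lemma gives
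\[
\frac{|\Pi(\psi_g(\zeta))+is|^2}{s\,\Im\Pi(\psi_g(\zeta))}\le\frac{|\zeta+is'|^2}{s'\,\Im\zeta}.
\]
Put $\mathfrak h(\zeta)=|\zeta|^2/\Im\zeta$ and $T=\frac14\Pi_*\circ\psi$. Since $s\le2s'\to0$, we obtain $\mathfrak h\circ T\le\mathfrak h/2$. So $T$ has no fixed point, and $\zeta_n=T^n(i)\to0$.

Define $F=\psi\circ(\frac14\Pi_*):D\to D$. A fixed point $z$ of $F$ would give a fixed point $\frac14\Pi_*(z)$ of $T$, so $F$ has none. Moreover, $F^n(\psi(i))=\psi(\zeta_n)$.

Since $k_\HH(\zeta_n,\zeta_{n+1})\le k_\HH(\zeta_0,\zeta_1)$, the ratios $|\zeta_{n+1}|/|\zeta_n|$ are bounded away from $0$. Hence there are $n_j\to\infty$ with $C^{-1}\le|\zeta_{n_j}|/t_j\le C$. By \eqref{drift}, $f_g(\zeta_{n_j})-G(t_j)\to0$. Now \eqref{limit} yields
\[
\liminf_{j\to\infty}|\psi(\zeta_{n_{j+1}})-\psi(\zeta_{n_j})|\ge\frac c{24}-2\lambda>0.
\]
So this orbit of $F$ does not converge.
\end{proof}

\section{Proof of Theorem~\ref{B}}

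\begin{lemma}\label{narrow}
Suppose that $D$ has narrow caps, and let $c>0$. There are $C,r_1>0$ and $\sigma\in(0,1]$ with the following properties. Let $a,b\in\ov D$ satisfy $|a-b|\ge c$, and let $L_0$ be the complex line through them.
\begin{enumerate}
\item Every $r$-cap containing $a$ and $b$ lies within $Cr^\sigma$ of $L_0$.
\item If some $r_1$-cap contains $a$ and $b$, there is $L\in\LL$ such that
\[
W(a,b;r)\le C\big(r^\sigma+A_L^c(Cr^\sigma)\big),\qquad0<r\le r_1.
\]
If $L_0\in\LL$, one can take $L=L_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The cap lies within $\eta=Cr^\sigma$ of some complex line. Denote orthogonal projection onto that line by $*$. Since $D$ is bounded, we may assume that $\eta\le c/4$. For $y$ in the cap, $y^*=a^*+\zeta(b^*-a^*)$ with $|\zeta|\le4/c$. Hence $|y-a-\zeta(b-a)|\le(2+8/c)\eta$.

(2) Let $\mu_0=\min_{L_0}\mu\le1$. Suppose that $a$ and $b$ lie in an $r$-cap with hyperplane $H$. Then $L_0\cap\ov D$ lies within $(1+4/c)r$ of $H$, and $\mu\ge1$ on $H$. So $\mu_0\ge1-Cr$. Choose $r_1\le1$ so small that this gives $\mu_0\ge\frac12$, and put $L=\mu_0^{-1}L_0\in\LL$.

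Suppose that an $r$-cap, $r\le r_1$, contains $a$, $b$ and a disc of radius $s$. By (1), the orthogonal projection of this disc onto $L_0$ is a disc of radius at least $s-Cr^\sigma$, on which $\mu\le1+Cr^\sigma$. Divide by $\mu_0$. We find that $Q_L(C'r^\sigma)$ contains a disc of at least that radius and a segment of length $c$. By convexity, its area is at least $c(s-Cr^\sigma)/2$.
\end{proof}

By Lemma~\ref{narrow}(2) and a change of variable, (U) implies (W). With Theorem~\ref{A}, this proves part (1) of Theorem~\ref{B} and the necessity in part (2).

For the rest of the section, assume that $D$ has narrow caps and satisfies (P). Let $F:D\to D$ be holomorphic without fixed points. We show that its iterates converge.

\subsection*{Step 1: limits of iterates are constant}
By Abate's theorem \cite[Theorem~2.4.20]{A}, the sequence $(F^n)$ is compactly divergent. So each subsequential limit $u$ maps $D$ into $\partial D$. By the maximum principle, $u(D)$ lies in a complex hyperplane that misses $D$.

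If $u$ is nonconstant, Lemma~\ref{narrow}(1) with $r\to0$ places $u(D)$ in a line $L\in\LL$. The open mapping theorem then gives $A_L(0)>0$, contrary to (P). By Montel's theorem, it remains to show that all the constant limits coincide.

\subsection*{Step 2: horoballs and rays}
We use Wolff's construction of invariant horoballs, in the sequential form used by Budzy\'nska and by Abate--Raissy; see \cite{AR}. By Brouwer's theorem, $(1-1/j)F$ has a fixed point $x_j$. The points $x_j$ leave every compact subset of $D$. Along a subsequence, the limit
\[
h=\lim_j\big(k(\cdot,x_j)-k(0,x_j)\big)
\]
exists. It is $1$-Lipschitz for $k$ and satisfies $h\circ F\le h$.

The sets $K_t=\{h\le-t\}$ are $F$-invariant, and they are convex by (F2). Each point of $K_t$ belongs to $K(x_j,t-1)$ for large $j$. Taking a limit of the hyperplanes in Lemma~\ref{cap}, we see that $K_t$ lies in a $Ce^{-\rho t}$-cap.

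Let $\mathcal R$ be the set of curves $\gamma:[0,\infty)\to D$ that are $1$-Lipschitz for $k$ and satisfy $\gamma(t)\in K_t$ for all $t$. It is nonempty, since it contains a limit of geodesics from $0$ to $x_j$. It is convex by (F2), and it is invariant under $\gamma\mapsto F\gamma:=F\circ\gamma$.

Put $S=\bigcap_t\ov{K_t}$. Every constant limit of $(F^n)$ belongs to $S$, so we are done if $S$ is a point. Otherwise take distinct $a,b\in S$. They lie in a common $r$-cap for every $r>0$. Hence the line $L=a+\C v$ through them, with $|v|=1$, belongs to $\LL$. By Lemma~\ref{narrow}(1), there is $\alpha\in(0,1]$ such that
\begin{equation}\label{near}
\dist(z,L)\le Ce^{-\alpha t}\qquad(z\in K_t).
\end{equation}
Thus $S\subset Q_L(0)$. Since $S$ is convex and $A_L(0)=0$, the set $S$ is a real segment.

The function $w(t)=\sup_{K_t}R$ is positive, bounded and nonincreasing. Applying (F3) in $K_{t-1}$ gives $w(t)\le2W(a,b;Ce^{-\rho t})$. By Lemma~\ref{narrow}(2) and (P),
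\[
I(t):=\int_t^\infty w(s)\,ds<\infty.
\]
By (F3), each $\gamma\in\mathcal R$ therefore has a limit $e(\gamma)\in S$, and
\begin{equation}\label{tail}
|\gamma(t)-e(\gamma)|\le2I(t).
\end{equation}

\subsection*{Step 3: a Lindel\"of principle}
\emph{If $\gamma_0,\gamma_1\in\mathcal R$ and $e(\gamma_0)=e(\gamma_1)$, then $e(F\gamma_0)=e(F\gamma_1)$.}

Fix $\lambda\in(0,\frac12]$. In this step, constants may depend on $\lambda,\gamma_0,\gamma_1$, but not on $t$. For $t\ge1$ put $T=3t/\alpha$. Choose $z_t\in K_T$ and a vector $X$ with $|X|=w(T)/2$ such that $z_t+\zeta X\in D$ for $|\zeta|<1$. The map
\[
\Theta_t(z)=(1-\lambda)z+\lambda z_t
\]
sends $D$ into $D$, and it sends $K_s$ into $K_s$ for $s\le T$.

Join $\gamma_0(t)$ to $\frac12(\gamma_0(t)+\gamma_1(t))$ inside $K_t$ by three arcs:
\begin{enumerate}
\item[(i)] $\frac12(\gamma_0(t)+\gamma_0(s))$, with $s$ running from $t$ to $T$;
\item[(ii)] the segment from $\frac12(\gamma_0(t)+\gamma_0(T))$ to $\frac12(\gamma_0(t)+\gamma_1(T))$;
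\item[(iii)] $\frac12(\gamma_0(t)+\gamma_1(s))$, with $s$ running from $T$ to $t$.
\end{enumerate}
Apply $\Theta_t$ to this path. The images of (i) and (iii) each have Kobayashi length at most $T$.

Let $y$ lie on the image of (ii). Concavity of $\delta$ and (F4) give $\delta(y)\ge\frac14\delta(\gamma_0(t))\ge C^{-1}e^{-2t}$. Also $y+\lambda\zeta X\in D$ for $|\zeta|<1$. Hence
\[
\kappa(y;Z)\le Ce^{2t}|Z|\quad(Z\in\C^N),\qquad\kappa(y;X)\le1/\lambda.
\]
Put $Y=\gamma_1(T)-\gamma_0(T)$. Then $|Y|\le4I(T)$ by \eqref{tail}. Since $z_t+X/2\in K_{T-1}$, estimate \eqref{near} shows that both $X$ and $Y$ lie within $Ce^{-3t}$ of $\C v$. As $\kappa(y;\cdot)$ is a norm, we get
\begin{align*}
|X|\,\kappa(y;v)&\le\kappa(y;X)+Ce^{-t}\le C,\\
\kappa(y;Y)&\le|Y|\,\kappa(y;v)+Ce^{-t}\le C\big(1+I(T)/w(T)\big).
\end{align*}

The same construction applies with $\gamma_0$ and $\gamma_1$ interchanged. So $\Theta_t\gamma_0(t)$ and $\Theta_t\gamma_1(t)$ are joined in $K_t$ by a path of Kobayashi length at most $C(t+I(T)/w(T))$. Its image under $F$ stays in $K_t$ and is no longer. By (F3),
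\begin{equation}\label{small}
|F\Theta_t\gamma_0(t)-F\Theta_t\gamma_1(t)|\le C\Big(t\,w(t)+\frac{w(t)I(T)}{w(T)}\Big).
\end{equation}

The first term tends to $0$, because $w$ is monotone and integrable. The second has lower limit $0$. Otherwise
\[
-\frac\alpha3\frac d{dt}\log I(T)=\frac{w(T)}{I(T)}\le Cw(t)
\]
for almost all large $t$, which is impossible because $w$ is integrable and $I(T)\to0$. So the left side of \eqref{small} tends to $0$ along some sequence $t\to\infty$.

Finally, fix $t_0\ge0$. For $t_0\le s\le t$, the curve $s\mapsto F\Theta_t\gamma_j(s)$ is $1$-Lipschitz for $k$ and lies in $K_s$ at time $s$. Its Euclidean length is thus at most $2I(t_0)$. Using \eqref{tail} and $|\Theta_t(z)-z|\le2\lambda$, we conclude that
\[
|e(F\gamma_0)-e(F\gamma_1)|\le8I(t_0)+\sum_{j=0}^1\ \sup_{z\in D,\ |z-\gamma_j(t_0)|\le2\lambda}|F(z)-F(\gamma_j(t_0))|.
\]
Let $\lambda\to0$ and then $t_0\to\infty$. This proves the principle.

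\subsection*{Step 4: convergence}
Identify $S$ with a real interval. By \eqref{tail}, the function $\gamma\mapsto e(F\gamma)-e(\gamma)$ is continuous along each segment of the convex set $\mathcal R$.

If it vanishes at some $\gamma$, then Step 3 and induction give $e(F^n\gamma)=e(\gamma)$ for all $n$. If it never vanishes, it has constant sign, and then $e(F^n\gamma)$ is monotone in $n$ for every $\gamma$. In either case there is $\gamma\in\mathcal R$ such that $e(F^n\gamma)$ converges to some $p\in S$.

Let $q$ be a constant limit of $(F^n)$. Applying \eqref{tail} to $F^n\gamma$ gives $|q-p|\le2I(t)$ for every $t$. Hence $q=p$, and Theorem~\ref{B} is proved. \qed

\section{Examples}

Write $z=(z_1,z')$, $z_1=\xi+i\eta$ and $y=\Im z_2$. Let $\Gamma$ be the smooth convex function that vanishes on $(-\infty,0]$ and has $\Gamma''(t)=e^{-1/\sqrt t}$ for $t>0$. For small $t>0$,
\begin{equation}\label{Gamma}
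\Gamma(t)\ge\frac{t^2}8\,\Gamma''(t/2)\ge e^{-2/\sqrt t}.
\end{equation}

\subsection{Proof of Theorem~\ref{D}}
Let $E(y)=e^{-1/y^2}$, with $E(0)=0$. Put
\begin{gather*}
\Psi_0(z)=|z'|^2+\Gamma(\xi-y)+\Gamma(-\xi-y)+\Gamma(\eta-1)+\Gamma(-\eta-1),\\
\Psi=\Psi_0+\eps_0\,\xi^2E(y),\qquad D=\{\Psi<1\}.
\end{gather*}
The set $Z=\{\Psi_0\le2\}$ is compact and convex, and it contains $\ov D$ in its interior. The Hessian of $\frac12y^2+\eps_0\xi^2E(y)$ is
\[
\begin{pmatrix}2\eps_0E&2\eps_0\xi E'\\2\eps_0\xi E'&1+\eps_0\xi^2E''\end{pmatrix}.
\]
Since $(E')^2\le CE$, it is positive semidefinite on $Z$ for a small $\eps_0\in(0,1)$, which we fix. Thus $\Psi-\frac12|z'|^2$ is convex on $Z$. As $\Psi(0)=0$, the domain $D$ is bounded and convex, with $C^\infty$ boundary.

\emph{$D$ has narrow caps.} If $a$ and $b$ lie in an $r$-cap, so does their midpoint. Therefore
\[
1-Cr\le\Psi\Big(\frac{a+b}2\Big)\le1-\frac18|a'-b'|^2.
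\]
So the cap lies within $C\sqrt r$ of the line $\{z'=a'\}$. The second inequality also shows that $z'$ is constant on every boundary segment.

\emph{$D$ satisfies {\rm(P)}.} Let $L\in\LL$ meet $\partial D$ in more than one point. Then $z'$, and in particular $y$, is constant on $L$. The minimum of $\Psi$ on $L$ equals $1$ and is attained at $z_1=0$. Also $\Psi\le1+Cr$ on $Q_L(r)$ for $r\le1$.

If $y\ne0$, this gives $\eps_0E(y)\xi^2\le Cr$ on $Q_L(r)$, so $A_L(r)=O(\sqrt r)$. If $y=0$, it gives $\Gamma(|\xi|)\le Cr$, so $A_L(r)=O(|\log r|^{-2})$ by \eqref{Gamma}. Thus (P) holds, and $D$ has the Denjoy--Wolff property by Theorem~\ref{B}.

\emph{$D$ fails {\rm(U)}.} For $0<y<1$, the line $L_y=\{z'=(\sqrt{1-y^2}+iy,0,\dots,0)\}$ misses $D$. On the rectangle $|\xi|\le y$, $|\eta|\le1$ in $L_y$ we have $\Psi_0=1$ and $\Psi\le1+E(y)$. By convexity and $\Psi(0)=0$, this rectangle lies in $Q_{L_y}(r)$ whenever $r\ge E(y)$. For each fixed $\eps>0$,
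\[
\int_0^\eps A^1_{L_y}(r)\frac{dr}r\ge4y\Big(\frac1{y^2}+\log\eps\Big)\longrightarrow\infty\qquad(y\to0).
\]
By Theorem~\ref{A}, $D$ is not visible.

\emph{Geodesic rays land.} Let $\gamma$ be a unit speed geodesic ray. Repeat Step 2 of the previous section with $x_j=\gamma(j)$; the estimates there do not involve $F$. Then $h(\gamma(t))=-t+\mathrm{const}$, so a tail of $\gamma$ belongs to $\mathcal R$. If $S$ is a point, $\gamma$ converges to it. Otherwise $\gamma$ converges by \eqref{tail}. \qed

\subsection{A visible domain not covered by Corollary~\ref{C}}\label{ex2}
In $\C^2$, let
\[
D_0=\{\Psi_1<1\},\qquad\Psi_1=|z_2|^2+\xi^2+\Gamma(\eta-1)+\Gamma(-\eta-1)+\eps_0y^2\eta^2.
\]
As above, for small $\eps_0>0$ the function $\Psi_1-\frac12(|z_2|^2+\xi^2)$ is convex on a convex neighborhood of $\ov{D_0}$. Every disc has a diameter on which $\eta$ is constant. Hence a disc in $\ov{D_0}$ centered at $z$ has radius at most $C\dist(z,\partial D_0)^{1/2}$.

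The segment $\Sigma=\{(i\eta,1):|\eta|\le1\}$ is complex tangential. Boundary points with $y\ne0$ lie on no boundary segment, so they are exposed. Choose distinct such points $q_j$ whose limit set is $\Sigma$. Choose balls $B_j=B(q_j,2r_j)$ with disjoint closures that miss $\{y=0\}$; then $r_j\to0$.

Since $q_j$ is exposed, there are complex affine coordinates $w$, with origin $o_j\in D_0$, such that $\ov{D_0}\cap\{\Re w_2\le1\}\subset B(q_j,r_j)$. Let $\Gamma_1$ be an increasing strictly convex function on $[0,\infty)$ that equals $e^{-1/t^2}$ near $0$. For small $\eps_j>0$, the strictly convex domain
\[
D_j=\big\{\Re w_2>\eps_j\Gamma_1\big(|(w_1,\Im w_2)|\big)\big\}
\]
contains $\ov{D_0}\setminus B(q_j,r_j)$. Put $D=\bigcap_{j\ge0}D_j$. This is a convex domain, and $\Sigma$ is a complex tangential segment of it. No $o_j$ is a Goldilocks point of $D$. Since Goldilocks points form an open subset of the boundary, $\Sigma$ contains none.

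We check (W). Suppose that an $r$-cap of $D$ contains points $a,b$ with $|a-b|\ge c$, and a disc of center $z$ and radius $s$. We may assume that $|z-a|\ge c/2$. Each point of the segment $\Lambda=[z,(z+a)/2]$ is the center of a disc of radius $s/2$ in the cap.

Only finitely many $B_j$ have diameter at least $c/4$, and no $\ov{B_j}$ contains a segment of $\partial D$. So if $r$ is small in terms of $c$, no single $B_j$ contains $\Lambda$. By connectedness, some $z^*\in\Lambda$ lies outside all the $B_j$. At this point,
\[
\dist(z^*,\partial D_0)\le2\dist(z^*,\partial D)\le2r.
\]
Hence $s\le C\sqrt r$. Thus (W) holds, and $D$ is visible.

\end{document}
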